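\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Cal}{\operatorname{Cal}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\id}{\mathrm{id}}

\title{Hamiltonian loops with non-zero Calabi invariant\\ from a cyclic permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kislev showed how to deform a Hamiltonian circle action with a suitable fixed point into a loop that is supported in the complement of a ball and has non-zero Calabi invariant. We give a short proof of his theorem. One formula gives both the loop and the homotopy, and a change of variables computes the Calabi invariant exactly.
\end{abstract}

\section{Introduction}

Let $\{h_t\}_{t\in[0,1]}$ be a Hamiltonian loop, based at the identity, on an open symplectic manifold $(M^{2n},\omega)$. If it is generated by a compactly supported Hamiltonian $H_t$, its \emph{Calabi invariant} is
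\[
\Cal(\{h_t\})=\int_0^1\!\!\int_M H_t\,\omega^n\,dt .
\]
A fixed point $z_0$ of a Hamiltonian circle action $\{f_t\}_{t\in[0,1]}$ is \emph{Maslov-zero} if the loop of linear symplectic maps $\{d_{z_0}f_t\}$ has Maslov index $0$. We write $\Vol(X)=\int_X\omega^n$.

\begin{theorem}
Let $(X^{2n},\omega)$ be a closed symplectic manifold, $\{f_t\}$ a Hamiltonian circle action generated by $F$, and $z_0$ a Maslov-zero fixed point. Then there are an open ball $B\ni z_0$ and a loop $\{h_t\}$, homotopic to $\{f_t\}$ in $\Ham(X)$ and generated by a Hamiltonian compactly supported in $M=X\setminus\overline B$, such that
\begin{equation}\label{cal}
\Cal(\{h_t\})=\int_X F\,\omega^n-\Vol(X)\,F(z_0).
\end{equation}
In particular, $\Cal(\{h_t\})\neq0$ if $\int_XF\,\omega^n\ne\Vol(X)\,F(z_0)$.
\end{theorem}

\paragraph{Previous work.}
The Calabi invariant of a loop vanishes when $\omega$ is exact \cite[\S10.3]{MS}. McDuff \cite{McD} pointed out that it need not vanish in general. The theorem, with its last sentence in place of \eqref{cal}, is the main result of Kislev \cite[Theorem 2.2]{Kis}. Pedroza \cite{Ped} later studied the non-vanishing question on a different manifold, the blow-up of $\mathbb R^4$.

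The only proof of the theorem that I know of is Kislev's. He linearizes the action near $z_0$ and cancels it there by a correcting loop. This takes four steps.
\begin{enumerate}
\item[(a)] Since the Maslov index is injective on $\pi_1(Sp(2n))$, the linearized action has a smooth null-homotopy $A_{s,t}$.
\item[(b)] A two-parameter family of Hamiltonians generating $A_{s,t}$ in the $s$-direction is cut off to a family $E_{s,t}$, and then integrated to diffeomorphisms $g_{s,t}$.
\item[(c)] The Hamiltonians $G_{s,t}$ generating $g_{s,t}$ in the $t$-direction are known only implicitly. Their integrals are found from the identity $\partial_sG=\partial_tE-\{G,E\}$ and Stokes' theorem.
\item[(d)] An estimate on shrinking balls makes the Calabi invariant of $\{g_{1,t}\}$ small.
\end{enumerate}
One can shorten this by noting that $\Cal(\{g_{1,t}\})=0$, by the homotopy invariance of $\Cal$ or by its vanishing on exact manifolds. This also yields \eqref{cal}. However, it keeps (a) and (b), and it replaces (c) and (d) by quoting a theorem about $\Cal$.

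\paragraph{What is new.}
The contribution of this note is a different construction, which needs none of (a)--(d) and no property of $\Cal$ beyond the defining integral. Near $z_0$ we write $F-F(z_0)=K-L$, where $K$ and $L$ generate circle actions and differ only by a permutation of the coordinates. We then replace $K$ by $K\circ\phi$, where $\phi$ is a symplectomorphism equal to this permutation near $z_0$ and to the identity further out. The two terms now cancel near $z_0$. Composing with $\phi$ changes neither the periodicity of the flow of $K$ nor the integral of $K$, so there is no error term to control.

The plan of modifying the action inside an equivariant Darboux ball is Kislev's. The splitting $K-L$ is the additive form of a classical trick: a diagonal matrix of determinant one is the commutator of a diagonal matrix and a cyclic permutation. See T\^oyama \cite{Toy}, and the related commutator theorems of Shoda \cite{Sho} and Got\^o \cite{Got}.

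\section{Two standard facts}

We fix signs so that, for a Hermitian matrix $S$, the function $\pi\langle Sz,z\rangle$ on $\C^n$ generates the flow $e^{2\pi itS}$. (The opposite convention negates all Hamiltonians and does not affect the theorem.) Like Kislev, we use the equivariant Darboux theorem and the rule for composing Hamiltonian flows.

\medskip\noindent
\textbf{(A) Equivariant Darboux theorem} \cite[\S\S22, 32]{GS}. A fixed point $z_0$ of a Hamiltonian circle action has an invariant neighbourhood $U$, symplectically identified with an open round ball centred at $z_0=0$ in $\C^n$, on which
\[
f_t=\operatorname{diag}(e^{2\pi ia_1t},\dots,e^{2\pi ia_nt}),
\qquad F=F(z_0)+\pi\sum_{j=1}^n a_j|z_j|^2,\qquad a_j\in\mathbb Z .
\]
The Maslov index of a unitary loop is the degree of its determinant, up to normalization. So $z_0$ is Maslov-zero exactly when $a_1+\dots+a_n=0$.

\medskip\noindent
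\textbf{(B) Composition rule} \cite[\S1.4]{Pol}. If functions $K,L$ generate flows $k_t,\ell_t$, and $\phi$ is a symplectomorphism, then the path $\ell_t^{-1}\phi^{-1}k_t\phi$ is generated by $(K\circ\phi-L)\circ\ell_t$. This is the chain rule, since $\phi^{-1}k_t\phi$ is the flow of $K\circ\phi$.

\section{Proof of the theorem}

Subtracting a constant from $F$ does not change the right side of \eqref{cal}, so assume $F(z_0)=0$. Take $U$ as in (A), and concentric open balls $B\subset V\subset W\subset U$ of strictly increasing radii.

\medskip\noindent
\textbf{Step 1: split $F$.}
Put $b_j=a_1+\dots+a_j$, so that $b_0=b_n=0$. On $U$ define
\[
K=\pi\sum_{j=1}^n b_j|z_j|^2,\qquad
L=\pi\sum_{j=1}^n b_{j-1}|z_j|^2,\qquad
P(z_1,\dots,z_n)=(z_2,\dots,z_n,z_1).
\]
Then $K-L=F$, and $K\circ P=L$ because $b_n=b_0$. Since the $b_j$ are integers, the flows $k_t,\ell_t$ of $K,L$ are loops of diagonal unitary matrices. In particular they preserve $F$ and each of our balls.

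\medskip\noindent
\textbf{Step 2: cut off $P$.}
Since $P$ is unitary, $P=e^{2\pi iS}$ for some Hermitian $S$. Let $\phi_s$ be the flow of $\chi(z)\,\pi\langle Sz,z\rangle$, where $\chi$ is a smooth function supported in $W$ and equal to $1$ on $V$. Then $\phi_s=\id$ outside $W$. Also $\phi_1=P$ on $V$, because the linear flow $e^{2\pi isS}$ preserves $V$.

\medskip\noindent
\textbf{Step 3: write down the loop.}
For $s,t\in[0,1]$ define on $U$
\begin{equation}\label{loop}
h^s_t=\ell_t^{-1}\,\phi_s^{-1}\,k_t\,\phi_s,
\qquad
H^s_t=(K\circ\phi_s-L)\circ\ell_t .
\end{equation}
For each $s$, the path $t\mapsto h_t^s$ is a loop based at the identity, because $k_t$ and $\ell_t$ are. By (B) it is generated by $H^s_t$. On $U\setminus W$ we have $h^s_t=\ell_t^{-1}k_t=f_t$ and $H^s_t=F$. Hence $h^s_t$ and $H^s_t$ extend smoothly to $X$, by $f_t$ and $F$ respectively. We check the three required properties for $h_t:=h^1_t$ and $H_t:=H^1_t$.

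\smallskip
\emph{Homotopy.} Since $\phi_0=\id$, we have $h^0_t=f_t$. So $h^s_t$ is a homotopy of based loops in $\Ham(X)$ from $\{f_t\}$ to $\{h_t\}$.

\smallskip
\emph{Support.} On $V$ we have $H_t=(K\circ P-L)\circ\ell_t=0$. So every $H_t$ is supported in the compact subset $X\setminus V$ of $M=X\setminus\overline B$.

\smallskip
\emph{Calabi invariant.} The maps $\ell_t$ and $\phi_1$ are volume-preserving diffeomorphisms of $U$, so
\[
\int_U H_t\,\omega^n=\int_U (K\circ\phi_1-L)\,\omega^n=\int_U(K-L)\,\omega^n=\int_UF\,\omega^n .
\]
Outside $U$ we have $H_t=F$. Therefore $\int_MH_t\,\omega^n=\int_XH_t\,\omega^n=\int_XF\,\omega^n$ for every $t$, which gives \eqref{cal}. \qed

\section{Remarks}

These remarks are not needed for the proof.

\paragraph{The size of the ball.}
No smallness was used. The ball $B$ can be any smaller concentric ball in any equivariant Darboux ball $U$ about $z_0$, and the action is unchanged outside $U$ throughout the homotopy.

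\paragraph{A closed formula.}
Put $N=\pi|z|^2$ and $Q=\pi\langle Sz,z\rangle$, and take a radial cut-off $\chi=\rho(N)$. The functions $N$ and $Q$ Poisson commute, so both are conserved by the flow of $\rho(N)Q$. Its vector field is $2\pi i\,(\rho'(N)Q\,z+\rho(N)Sz)$, and hence
\[
\phi_s(z)=e^{2\pi is\,\rho'(N(z))\,Q(z)}\;e^{2\pi is\,\rho(N(z))\,S}\,z .
\]
Thus \eqref{loop} gives the loop, its Hamiltonian and the homotopy in closed form.

\paragraph{Kislev's first example.}
Let $X=S^2(r_1)\times S^2(r_2)$ with the sum of the area forms, and let $F=2\pi r_1x+2\pi r_2y$, where $x,y$ are the two height functions. At the fixed point $x=r_1$, $y=-r_2$, the weights, suitably ordered, are $(1,-1)$. Then $K=\pi|z_1|^2$, $L=\pi|z_2|^2$, the map $P$ swaps the two coordinates, and one may take $Q=\frac{\pi}{4}|z_1-z_2|^2$. The resulting loop has Calabi invariant $2\pi(r_2^2-r_1^2)\Vol(X)$, which is non-zero when $r_1\neq r_2$.

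\end{document}
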